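\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\C{\mathbb{C}}
\def\cO{\mathcal{O}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cP{\mathcal{P}}
\def\cM{\mathcal{M}}
\def\End{\mathrm{End}\,}

\begin{document}

\begin{center}
{\Large\bf Closed functional equations and the complete spectrum of open Hecke chain models}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.} We derive a closed functional equation and a $T$--$Q$ relation for the open Hecke chain. They hold in the affine Hecke algebra itself, for every $q^2\neq1$. The solutions of the equation are exactly the eigenvalues of the transfer matrix, and the charges of the chain generate a maximal commutative subalgebra. For every irreducible calibrated representation ($q^4\ne1$) we determine which solutions occur and prove that each has a single eigenvector.

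\section{Introduction}

In \cite{Is} Isaev studied the open chain with the Hamiltonian
\be\label{ham}
\mathcal H=\sum_{k=1}^{N-1}\sigma_k+(q-q^{-1})\frac{\xi}{y_1-\xi},
\ee
where $\sigma_k,y_1$ generate the affine Hecke algebra $\hat H_N$. He obtained fusion relations for its transfer matrices. These relations involve additional unknown elements. They were closed, and turned into a $T$--$Q$ equation, only in the Temperley--Lieb quotient.

Here we solve the problem without taking a quotient. We extract $N$ charges $h_0,\dots,h_{N-1}$ from the transfer matrix and show that they satisfy the single equation
$$
\det A^{(N)}(Y)=\delta\,\prod_{k=1}^N(Y-y_k).
$$
The matrix $A^{(N)}(Y)$ is explicit and has degree one in $Y$ and in the charges, and $\delta$ is the leading coefficient of its determinant. The equation is complete: for each central character it has $N!$ solutions, counted with multiplicity, and they form the spectrum on a principal series module (Proposition 4). For each calibrated irreducible module we find the additional equations which select its spectrum (Proposition 2). In particular, the charges of the chain with free ends found in \cite{Is} generate a maximal commutative subalgebra of the finite Hecke algebra whenever that algebra is semisimple (Proposition 3).

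The commutative algebra in question was constructed in \cite{IO,IK}, following Sklyanin \cite{Skl}. Its fusion was developed further in \cite{BR}, and hook representations were solved in \cite{IOO}. The closest completeness theorems are those of Mukhin, Tarasov and Varchenko \cite{MTV1,MTV2} and of Chernyak, Leurent and Volin \cite{CLV}. They concern closed rational chains, and \cite{MTV2} suggests looking for Hecke analogues. We borrow from these papers the idea of treating the states as a free module over the symmetric functions of the inhomogeneities. For inhomogeneous open chains of rank one, completeness was obtained by separation of variables \cite{KMN}. Determinant relations between spin chains and classical many-body systems appear in \cite{MTV2,GZZ}, and open Bethe equations are treated from this viewpoint in \cite{KSS}. Non-nested equations for closed rational chains are given in \cite{ABG}. We know of no earlier completeness theorem for the homogeneous open Hecke chain in arbitrary rank.

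Section 2 defines the charges and the $Q$-operator. Section 3 proves the functional equations for generic inhomogeneities. Section 4 proves completeness for calibrated modules, and Section 5 treats the whole affine Hecke algebra. In the Conclusion we show that single eigenvectors cannot be expected in all irreducible modules.

\section{Open Hecke chains and their charges}

Let $t=q^2\neq0,1$ and $\lambda=q-q^{-1}$. The algebra $\hat H_N$ has braid generators $\sigma_1,\dots,\sigma_{N-1}$ and commuting invertible generators $y_1,\dots,y_N$, with
$$
\sigma_k^2=\lambda\sigma_k+1,\qquad y_{k+1}=\sigma_ky_k\sigma_k,\qquad y_j\sigma_k=\sigma_ky_j\quad(j\ne k,k+1).
$$
The $\sigma_k$ generate the finite Hecke algebra $H_N$. The center consists of the symmetric Laurent polynomials in the $y_k$, and we put $\chi(Y)=\prod_k(Y-y_k)$. Rescaling the $y_k$, we take $\xi=1$. The chain with free ends corresponds to scalar $y_1$. Define
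$$
\sigma_k(x)=\sigma_k-x\sigma_k^{-1},\qquad R_k(x)=\frac{\sigma_k(x)}{q-x/q},\qquad K(x)=\frac{y_1-x}{y_1-x^{-1}} .
$$
The $R_k$ obey the Yang--Baxter equation, $R_k(x)R_k(1/x)=1$ and $R_k(1)=1$.

We introduce inhomogeneities $z=(z_1,\dots,z_N)\in(\C^*)^N$; the model (\ref{ham}) has all $z_a=1$. Write $\rho=x+1/x$, $\rho_a=z_a+1/z_a$ and $d(x)=x^N\prod_a(\rho-\rho_a)$. The transfer matrix is $\tau_0(x)d(x)+\lambda(1-x^2/b)J(x)$, where $\tau_0$ is central, $b$ is a constant, and
\begin{gather}
J(x)=\sum_{r=1}^Ny_r(x)\prod_{k>r}(1-x\rho_k+x^2),\label{J}\\
y_r(x)=\sigma_{r-1}(x/z_{r-1})\cdots\sigma_1(x/z_1)\,K(x)\,\sigma_1(xz_1)\cdots\sigma_{r-1}(xz_{r-1}).\nonumber
\end{gather}
Let $W$ be the group of permutations and inversions of the $z_a$. It is generated by the transpositions $s_k=(k,k+1)$, $k<N$, and by $s_N:z_N\mapsto1/z_N$. We use the following facts from \cite[Sect.~3]{IK}:
\be\label{sym}
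[J(x),J(x')]=0,\qquad J(x;z)R_k(z_{k+1}/z_k)=R_k(z_{k+1}/z_k)J(x;s_kz)\quad(k<N).
\ee
Also $J(x;s_Nz)=J(x;z)$, by (\ref{J}).

Replacing $\sigma_k$ by $q$ and $K$ by $1$ turns $J$ into a telescoping sum, which we use as a normalization:
$$
J^0(x)=\frac{t^Nd(x/t)-d(x)}{(t-1)(1-x^2/t)},\qquad \kappa(x)=\frac{J(x)}{J^0(x)} .
$$
We have $J^0(z_a)=\prod_{b\ne a}(q-z_az_b/q)(q-z_a/(qz_b))$. At $x=z_N^{\pm1}$ only the term $r=N$ of (\ref{J}) survives. Together with (\ref{sym}) this gives, for generic $z$, the relation $\kappa(1/z_a)=\kappa(z_a)^{-1}$ and the formula
\be\label{kap}
\begin{split}
\kappa_a:=\kappa(z_a)={}&R_{a-1}(z_a/z_{a-1})\cdots R_1(z_a/z_1)\,K(z_a)\,R_1(z_az_1)\cdots R_{a-1}(z_az_{a-1})\\
&\times R_a(z_az_{a+1})\cdots R_{N-1}(z_az_N)\,R_{N-1}(z_a/z_N)\cdots R_a(z_a/z_{a+1}).
\end{split}
\ee
These are the boundary qKZ operators with trivial step, cf.\ \cite{SV}.

Let $V$ be a finite-dimensional module. Call $z^0$ {\it admissible} if, at $z=z^0$, all $y_1-z_a^{\pm1}$ are invertible on $V$ and $z_a^{\pm1}z_b^{\pm1}\neq t$ for $a\ne b$. The homogeneous point is admissible whenever (\ref{ham}) is defined. Let $\cB_V$ be the algebra generated by the operators $J(x;z^0)$ on $V$. Let $\cO$ be the ring of rational functions of $z$ which are regular on the orbit $Wz^0$.

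For a Laurent polynomial $G(x)$ and a number $c$ put
$$
\Lambda G=\frac{G(1/x)-\kappa(x)G(x)}{x-1/x},\qquad\theta=\Lambda 1,\qquad\omega=\Lambda(x^{-1}-c)=1+(x^{-1}-c)\theta .
$$
The map $\Lambda$ is $\C[\rho]$-linear. For $z$ near $Wz^0$, the function $\Lambda G$ is regular near the zeros of $d$. Indeed, $J^0\ne0$ there. At $x=\pm1$ we have $\kappa=1$ identically in $z$, since $K(\pm1)=1$ and $\sigma_k(\pm1/z_k)\sigma_k(\pm z_k)$ is a scalar.

At a zero $x$ of $d(x;z^0)$ the operator $\omega(x)$ is invertible for $c=1/x$, and hence for all but finitely many $c$. Fix $c$ such that $\omega$ is invertible at all these zeros; for the homogeneous chain take $c=1$. The function $\theta/\omega$ then has a remainder modulo $d$, with coefficients in $\End V\otimes\cO$. For generic $z$ it takes equal values at $z_a$ and $1/z_a$, so the remainder depends only on $\rho$:
\be\label{h}
\theta/\omega\equiv h:=\sum_{k=0}^{N-1}h_k(\rho-2)^k\pmod{d(x)} .
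\ee
The {\it charges} $h_k$ commute, and their values at $z^0$ lie in $\cB_V$. For the homogeneous chain
\be\label{hhom}
\frac{x(1-\kappa(x))}{(x-1)(x+\kappa(x))}\equiv h\pmod{(x-1)^{2N}},\qquad \lambda h_0=\mathcal H-(N-1)q .
\ee

The next definitions make sense over any commutative $\C$-algebra $C$. Take a monic $D\in C[\rho]$ of degree $N$ and an element $h\in F=C[\rho]/(D)$. Define a $C[\rho]$-linear map
$$
\ell:C[x^{\pm1}]\to F,\qquad\ell(1)=h,\qquad\ell(x^{-1}-c)=1 .
$$
We write elements of $F$ as columns in the basis $(\rho-2)^k$. Put $w=w(x)=x+t/x$ and
$$
A_j(Y)=\ell\big((Y-x^{-1})w^j\big),\qquad A^{(m)}(Y)=(A_0,\dots,A_{m-1}),\qquad\delta=\det\big(\ell(w^j)\big)_{j<N}.
$$
If $\delta$ is invertible, define
\be\label{Q}
Q(x,Y)=\delta^{-1}\det\begin{pmatrix}A_0(Y)&A_1(Y)&\cdots&A_N(Y)\\1&w&\cdots&w^N\end{pmatrix}.
\ee
Then $\ell((Y-x^{-1})Q)=0$, because each of its coordinates is a determinant with a repeated row.

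For the chain we take $D=\prod_a(\rho-\rho_a)$ and $h$ from (\ref{h}). Then $\ell(G)\equiv\Lambda G/\omega$ modulo $d$, and therefore
\be\label{TQ}
(Y-x)\,Q(1/x,Y)\equiv(Y-x^{-1})\,\kappa(x)\,Q(x,Y)\pmod{(x-x^{-1})d(x)}
\ee
near the zeros of $d$. Note that $Q(1/x,Y)=Q(tx,Y)$.

\section{Functional equations for inhomogeneous chains}

In this section the $z_a$ are independent variables. Let $g(x_1,\dots,x_N)$ be a symmetric Laurent polynomial. Its coefficients may be polynomials in values of $J$ and in symmetric polynomials of the $\rho_a$. Apply $\Lambda$ in each variable to $g\prod_{a<b}(w(x_b)-w(x_a))$, set $x_a=z_a$, and divide by $\prod_{a<b}(\rho_b-\rho_a)$. The result is
\be\label{Del}
\Delta[g]=\sum_{\epsilon\in\{\pm1\}^N}g\,\prod_a\frac{\kappa_a^{(1+\epsilon_a)/2}}{x_a^{-1}-x_a}\prod_{a<b}\frac{x_ax_b-t}{x_ax_b-1}\;\Bigg|_{x_a=z_a^{\epsilon_a}} .
\ee
This sum has the shape of Rains's difference operator \cite[Sect.~3]{Ra}, with the shifts replaced by the $\kappa_a$. Put
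$$
\nu=\prod_a{\det}_V(y_1-1/z_a)\prod_{a<b}{\det}_VR_1(z_az_b)^{-1}.
$$

\noindent{\bf Lemma 1.} {\it Let $V$ be a finite-dimensional module.

(a) $\nu\det_V\Delta[g]$ is a symmetric polynomial in $\rho_1,\dots,\rho_N$.

(b) $\nu\det_V\Delta[1]$ is a nonzero constant, so $\Psi[g]=\Delta[1]^{-1}\Delta[g]$ is defined.

(c) If $\Psi[g]=O(1)$ as $z_N\to\infty$, its eigenvalues do not depend on $z$.

(d) Let $\gamma=\alpha x^m+\dots+\beta x^{-m-1}$ with $m\ge0$, where the omitted powers lie between the two shown. Let $\Psi_N=\Psi[\prod_a\gamma(x_a)]$, and let $\Psi_{N-1}$ be the same element for the first $N-1$ sites. Then
$$
\Psi_N=z_N^m(\alpha+\beta y_N)\Psi_{N-1}+O(z_N^{m-1}).
$$}

\noindent{\bf Proof.} (a) By (\ref{sym}), a permutation of the $z_a$ conjugates $\Delta[g]$ and fixes $\nu$. The inversion $s_N$ multiplies $\Delta[g]$ by $\kappa_N^{-1}$, and by (\ref{kap}) it multiplies $\nu$ by $\det\kappa_N$. Thus the function is $W$-invariant. It remains to exclude poles on the torus. Up to $W$ there are three kinds of divisors to check.

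On $z_N=z_{N-1}$ the same functional is applied to two variables of an antisymmetric function. The result vanishes and cancels the denominator $\rho_N-\rho_{N-1}$.

On $z_N=tz_{N-1}$ the only possible singular factors are $R_{N-1}(z_N/z_{N-1})$ in $\kappa_N$ and its inverse in $\kappa_{N-1}$. They cancel in $\kappa_{N-1}\kappa_N$. A term of (\ref{Del}) containing just one of $\kappa_N$, $\kappa_{N-1}$ contains the factor $z_N/z_{N-1}-t$, respectively $z_{N-1}/z_N-t$. This factor cancels the pole.

On $z_N={\rm const}$ we can write $\Delta[g]=\Pi+\theta(z_N)\Pi'$ with regular $\Pi,\Pi'$. Also $\kappa_N=UK(z_N)U'$, where $U,U'$ are regular and invertible, and $UU'=1$ at $z_N=\pm1$. Hence
$$
(y_1-1/z_N)U^{-1}\theta(z_N)=\frac{(y_1-1/z_N)U^{-1}-(y_1-z_N)U'}{z_N-1/z_N}
$$
is regular, and so is $\det(y_1-1/z_N)\det\Delta[g]$.

(b), (d) We have $R_k(x)\to q\sigma_k^{-1}$ as $x\to\infty$. So (\ref{kap}) gives, as $z_N\to\infty$,
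\be\label{lim}
\kappa_N=-z_Nt^{N-1}y_N^{-1}+O(1),
\ee
while for $a<N$ the element $\kappa_a$ tends to its counterpart for $N-1$ sites. Separating the terms $\epsilon_N=\pm1$ in (\ref{Del}), we get, for $g=\prod_a\gamma(x_a)$,
$$
\Delta_N[g]=z_N^mt^{N-1}(\alpha y_N^{-1}+\beta)\Delta_{N-1}[g]+O(z_N^{m-1}).
$$
The function $\nu$ has a finite nonzero limit. A symmetric polynomial which is bounded in $\rho_N$ is constant. Taking $\gamma=1$ gives (b) by induction on $N$, and (d) follows.

(c) By (a) and (b), the coefficients of $\det(s-\Psi[g])=\det\Psi[s-g]$ are symmetric polynomials in the $\rho_a$. They are bounded in $\rho_N$, hence constant. \hfill$\Box$

\medskip
Evaluating the columns $A_j$ at the points $\rho_a$ and using Vandermonde's formula, we find $\Delta[1]=\delta\prod_a\omega(z_a)$. By Lemma 1(b), $\delta$ is invertible at every admissible point. In the same way,
\be\label{psi}
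\frac{\det A^{(N)}(Y)}{\delta}=\Psi\Big[\prod_a(Y-x_a^{-1})\Big],\quad
Q(x,Y)=\Psi\Big[\prod_a(Y-x_a^{-1})\big(w(x)-w(x_a)\big)\Big].
\ee

We regard a joint eigenvalue of $(y_1,\dots,y_N)$ as a word of length $N$. Call $V$ {\it skew} if the $y_k$ are simultaneously diagonalizable and the following two conditions hold.
\begin{itemize}
\item[(C1)] The words have multiplicity one. They form a single class under interchanges of adjacent letters whose ratio is not $1$ or $t^{\pm1}$.
\item[(C2)] Between two equal letters $\eta$ of a word there occur both $t\eta$ and $\eta/t$.
\end{itemize}
For $t\ne\pm1$, every irreducible {\it calibrated} module, that is, one with diagonalizable $y_k$, is skew. This is the classification in \cite{Ram}; for roots of unity see also \cite{KR,BNS}. Examples are the seminormal modules of skew Young diagrams and the generic principal series.

On a skew module $\chi$ is a scalar. Two words lie in the same class exactly when, for each $\eta$, they have the same subword in the letters $\eta,t\eta$. Hence each eigenspace $V_\eta$ of $y_N$ is a skew $\hat H_{N-1}$-module. For the same reason the sets
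$$
\cP_\pm=\{\text{letters }\eta:\ \text{no letter }t^{\mp1}\eta\text{ follows the last }\eta\}
$$
do not depend on the word. Put $p_\pm(Y)=\prod_{\eta\in\cP_\pm}(Y-\eta)$.

Let $z_N,z_{N-1},\dots,z_1$ tend to infinity one after another. By (\ref{lim}),
\be\label{JM}
-\kappa_a/z_a\to t^{a-1}y_a^{-1}.
\ee
So on a skew module the $\kappa_a$ have simple joint spectrum over the algebraic closure of $\C(z)$. In particular every $\Psi[g]$ is diagonalizable.

\medskip
\noindent{\bf Proposition 1.} {\it On a skew module the charges satisfy:
\begin{itemize}
\item[\rm(E1)] $\det A^{(N)}(Y)=\delta\,\chi(Y)$;
\item[\rm(E2)] the maximal minors of $A^{(N+1)}(Y)$ are divisible by $\chi/p_+$;
\item[\rm(E3)] the maximal minors of $A^{(N-1)}(Y)$ are divisible by $\chi/p_-$.
\end{itemize}
The transfer matrix is recovered from them by
\be\label{JQ}
Q(1/x,t/x)=(t/x)^N\chi(1/x)\big(d(x)+\lambda^2J(x)\big).
\ee}

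\noindent{\bf Proof.} We use induction on $N$, applied to the spaces $V_\eta$. For $N=0$ we have $Q=\chi=d=1$ and $J=0$.

{\it Equation} (E1). By (\ref{psi}), Lemma 1(d) and induction, $\delta^{-1}\det A^{(N)}-\chi=O(1/z_N)$. By Lemma 1(c) its eigenvalues vanish. It is diagonalizable, so it is zero.

{\it Equation} (\ref{JQ}). Lemma 1(d) gives
\be\label{Qas}
Q_N(x,Y)=-z_N(Y-ty_N)\,Q_{N-1}(x,Y)+O(1).
\ee
By (\ref{J}), $d_N+\lambda^2J_N=-xz_N(d_{N-1}+\lambda^2J_{N-1})+O(1)$. Fix a generic $x$. By induction the difference of the two sides of (\ref{JQ}) is $O(1)$, so its eigenvalues are constant. It suffices to show that it vanishes at $z_N=x$. We have the identity
\be\label{step}
(Y-x^{-1})\big(w(Y)-w(x)\big)=(t/Y)(1-Y\rho+Y^2)(Y/t-x^{-1}).
\ee
With (\ref{psi}) and (E1) it gives $Q(Y,Y)=(t/Y)^Nd(Y)\chi(Y/t)$. Since $w(x)=w(t/x)$, it follows that
$$
Q(x,t/x)=t^{2N}x^{-N}d(x/t)\chi(1/x).
$$
For $z_N=x$ we have $d(x)=0$ and $t^Nd(x/t)=(t-1)(1-x^2/t)J^0(x)$. Then (\ref{TQ}) gives
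$$
Q(1/x,t/x)=\frac{t-1}{t-x^2}\,\kappa(x)\,Q(x,t/x)=\lambda^2(t/x)^N\chi(1/x)J(x),
$$
as required.

{\it Condition} (E2). We must show that the poles of $Q/\chi$ in $Y$ are simple and lie in $\cP_+$. By (\ref{Qas}), the coefficient of $z_N$ in $Q/\chi$ acts on $V_\eta$ as
$$
-\frac{Y-t\eta}{Y-\eta}\,\frac{Q_{N-1}}{\chi_{N-1}} .
$$
By (C2), $\eta\notin\cP_+(V_\eta)$. So by induction this expression has simple poles, and they lie in $(\cP_+(V_\eta)\setminus\{t\eta\})\cup\{\eta\}\subset\cP_+(V)$. Thus every Laurent coefficient of $Q/\chi$ which (E2) requires to vanish is $O(1)$, and has constant eigenvalues.

Suppose that such a coefficient, at $Y=Y_0$, is nonzero on a joint eigenvector of the $\kappa_a$. On that vector, the leading Laurent coefficient at $Y_0$ is then a nonzero polynomial $Q_0(w)$ independent of $z$. Let $k$ be its degree. By (\ref{TQ}), the eigenvalue of $\kappa_a$ is
$$
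\frac{(Y_0-z_a)\,Q_0(w(1/z_a))}{(Y_0-1/z_a)\,Q_0(w(z_a))}\sim-z_at^k/Y_0 .
$$
By (\ref{JM}), $V$ has a word of the form $(\eta,t\eta,\dots,t^{N-1}\eta)$. By (C1), $V$ is one-dimensional, and all $\sigma_j$ act as $q$.

This last case can be checked directly. Here $\kappa=K$, so $\ell(\eta-x^{-1})=0$. Put $\pi_j=\prod_{i=1}^j(w-w(t^i\eta))$. Repeated use of (\ref{step}) gives $\ell((t^j\eta-x^{-1})\pi_j)=0$, that is,
$$
\ell\big((Y-x^{-1})\pi_j\big)=(Y-t^j\eta)\,\ell(\pi_j).
$$
Write $\ell(\pi_N)=\sum_{j<N}c_j\ell(\pi_j)$. By (E1), $Q/\chi$ is the only monic polynomial of degree $N$ in $w$ with $\ell((Y-x^{-1})Q/\chi)=0$. Hence
$$
Q/\chi=\pi_N-\sum_{j<N}c_j\,\frac{Y-t^N\eta}{Y-t^j\eta}\,\pi_j .
$$
The poles are simple and lie at letters different from $t^N\eta$. All such letters belong to $\cP_+$.

{\it Condition} (E3). The substitution $q\to-1/q$ preserves $\hat H_N$ and $J$. It replaces $t$ by $1/t$, $w(x)$ by $w(1/x)/t$, and $\cP_+$ by $\cP_-$. Put $r(x)=(t-x)/(tx-1)$, so that $r(x)r(1/x)=1$. In (\ref{Del}) the substitution multiplies $\kappa_a$ by $\prod_{b\ne a}r(z_az_b)r(z_a/z_b)$, and it divides the factor of a pair $a<b$ by $-t\,r(x_ax_b)$. So every term is multiplied by the same factor $\prod_{a<b}(-r(z_az_b)/t)$, and $\Psi$ is unchanged. Now (E2) for $-1/q$ shows that $\chi/p_-$ divides
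$$
\Delta\Big[\prod_a(Y-x_a^{-1})\big(\zeta-w(1/x_a)\big)\Big]\qquad\text{for every }\zeta .
$$
Take $\zeta=w(z_b)$. The terms with $\epsilon_b=-1$ vanish. In the other terms we have, for $a\ne b$ and either sign $\epsilon_a$,
$$
\frac{z_bx_a-t}{z_bx_a-1}\big(w(z_b)-w(1/x_a)\big)=z_b+t^2/z_b-t\rho_a .
$$
The sum is therefore the product of $Y-1/z_b$, an invertible factor independent of $Y$, and the minor $\det(A_j(Y)|_{\rho=\rho_a})_{a\ne b,\,j<N-1}$. As $Y-1/z_b$ is prime to $\chi$, these $N$ minors are divisible by $\chi/p_-$. They are the maximal minors of $A^{(N-1)}$ in another basis of $F$. \hfill$\Box$

\section{Completeness for calibrated representations}

Fix a skew module $V$ and an admissible point $z^0$. Regard the $2N$ coefficients of $D$ and $h$ as unknowns. Let $\cA$ be the polynomial ring in these unknowns, with $\delta$ inverted, modulo the equations (E1)--(E3). It acts on $V\otimes\cO$ by Proposition 1, so $\cA\ne0$.

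The next proof rests on a rank-one matrix equation of the kind used for Calogero--Moser and Ruijsenaars spaces \cite{Wi,Ob}.

\medskip
\noindent{\bf Lemma 2.} {\it The scheme ${\rm Spec}\,\cA$ is smooth and irreducible, of dimension $N$.}

\smallskip
\noindent{\bf Proof.} {\it Step 1: matrices.} Consider $(D,h)$ with invertible $\delta$ over a commutative algebra $C$. The vectors $\ell(w^j)$, $j<N$, form a basis of $F$. Let $X$ be multiplication by $\rho$, and let $u$ be the coordinate along $\ell(w^{N-1})$. Put
$$
L\,\ell(w^j)=\ell(w^j/x)\quad(j<N),\qquad v=\ell(w^N/x)-L\,\ell(w^N),\qquad S=X-(1-t)L .
$$
The identities
\be\label{wid}
w=\rho-(1-t)/x,\qquad w/x=t\rho/x+1-t
\ee
give $S\ell(w^j)=\ell(w^{j+1})$ for $j<N$, and
\be\label{rk}
LS+vu=tXL+1-t .
\ee
In particular $u,uS,\dots,uS^{N-1}$ is a basis of $F^*$.

We have $A_j=(Y-L)\ell(w^j)$ for $j<N$, and $A_N=(Y-L)\ell(w^N)-v$. So (E1) says that $\det(Y-L)=\chi$, and then $\ell(Q/\chi)=(Y-L)^{-1}v$. By Cramer's rule, the maximal minors of $A^{(N-1)}$ are, up to sign, the coordinates of $\delta\chi\,u(Y-L)^{-1}$. Hence (E1)--(E3) are equivalent to
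\be\label{mat}
\det(Y-L)=\chi(Y),\qquad p_+(L)v=0,\qquad u\,p_-(L)=0 .
\ee
Assume these equations. Then $L$ is invertible, and with $X'=X-L-L^{-1}$ equation (\ref{rk}) reads
\be\label{rk2}
tX'L-LX'=vu .
\ee

{\it Step 2: $L$ is diagonal.} Let $m_\eta$ be the multiplicity of $\eta$ as a root of $\chi$. Decompose $F=\bigoplus F_\eta$, where $F_\eta$ is locally free of rank $m_\eta$ and $L=\eta+n$ on $F_\eta$ with $n$ nilpotent. By (\ref{mat}), $nv=0$ and $un=0$. Also $v_\eta=0$ for $\eta\notin\cP_+$, and $u_\eta=0$ for $\eta\notin\cP_-$.

Suppose that $\eta$ or $t\eta$ is a letter. Exactly one of the statements $t\eta\in\cP_+$ and $\eta\in\cP_-$ holds, according to which of the two letters occurs last. Thus $v_{t\eta}u_\eta=0$ for all $\eta$.

Consider the block of (\ref{rk2}) which maps $F_\eta$ to $F_{\eta'}$. If $\eta'\ne t\eta$, it has the unique solution
\be\label{blk}
X'_{\eta'\eta}=v_{\eta'}u_\eta/(t\eta-\eta'),
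\ee
and so $X'_{\eta'\eta}n=0$. If $\eta'=t\eta$, it says $tX'_{\eta'\eta}n=nX'_{\eta'\eta}$. Hence the image of $n$ is stable under $X'$ and $L^{\pm1}$, and so under $S$. Then $uS^jn=0$ for all $j$, which forces $n=0$.

{\it Step 3: free parameters.} Choose a basis of each $F_\eta$. These choices form a locally trivial bundle over ${\rm Spec}\,\cA$ with fibre $\prod GL(m_\eta)$. We claim that
$$
v_\eta\ \ (\eta\in\cP_+),\qquad u_\eta\ \ (\eta\in\cP_-),\qquad X'_{t\eta,\eta}
$$
identify this bundle with an open subset of an affine space.

Take arbitrary values of these parameters and define the other blocks of $X'$ by (\ref{blk}). Then (\ref{rk2}), (\ref{rk}) and (\ref{mat}) hold. Impose the open condition that $u,\dots,uS^{N-1}$ be a basis. There is then a unique vector $e$ with $uS^je=0$ for $j<N-1$ and $uS^{N-1}e=1$. Impose also that $(L-c)e$ be cyclic for $X$. Put $D=\det(\rho-X)$, and identify $C^N$ with $C[\rho]/(D)$ by $(L-c)e\mapsto1$. Let $h$ be the image of $e$, so that $\ell(1)=e$ and $\ell(1/x)=Le$.

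By (\ref{wid}) and (\ref{rk}), induction on $j<N$ gives $\ell(w^j)=S^je$ and $\ell(w^j/x)=LS^je$. So $\delta$ is invertible, and Step 1 returns the given $X,L,u$. It also returns $v$, by (\ref{rk}). The two constructions are mutually inverse, which proves the claim.

{\it Step 4: dimension.} It follows that ${\rm Spec}\,\cA$ is smooth and irreducible, of dimension
$$
\sum_{\eta\in\cP_+}m_\eta+\sum_{\eta\in\cP_-}m_\eta-\frac12\sum_{\eta\in\C^*}(m_\eta-m_{t\eta})^2 .
$$
By (C2), the letters $\eta$ and $t\eta$ alternate in a word. Let $m$ be the multiplicity of the one which occurs last, and $m'$ that of the other. Then $m-m'\in\{0,1\}$, and the pair contributes $m-(m-m')^2/2=(m+m')/2$. Summing over $\eta$ gives $N$. \hfill$\Box$

\medskip
\noindent{\bf Proposition 2.} {\it Let $V$ be skew and $z^0$ admissible. Then
$$
\cB_V\cong\C[h_0,\dots,h_{N-1},\delta^{-1}]\big/\big({\rm (E1)},{\rm (E2)},{\rm (E3)}\big),
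$$
where $D$ is taken at $z^0$, and $V$ is the regular representation of this algebra. The algebra $\cB_V$ is maximal commutative in $\End V$.

The eigenvalues of the transfer matrix correspond bijectively, by (\ref{JQ}), to the solutions of {\rm(E1)--(E3)} with $\delta\ne0$. Each eigenspace is one-dimensional. The dimension of each generalized eigenspace is the multiplicity of the solution.}

\smallskip
\noindent{\bf Proof.} Let $W$ act on $V\otimes\cO$ by
$$
(s_kf)(z)=R_k(z_{k+1}/z_k)f(s_kz)\quad(k<N),\qquad(s_Nf)(z)=f(s_Nz).
$$
The relations of $W$ follow from the Yang--Baxter equation, unitarity, and $[R_k(x),R_k(x')]=0$. By (\ref{sym}), this action commutes with $J(x)$ and with the charges.

Put $\cM=(V\otimes\cO)^W$. The ring $\cO^W$ is the local ring of the affine space of polynomials $D$ at the point given by $z^0$. Let $\mathfrak m$ be its maximal ideal. The module $\cM$ is a direct summand of the free $\cO^W$-module $V\otimes\cO$, so it is free. By Galois descent $\cM\otimes_{\cO^W}\C(z)=V\otimes\C(z)$, so its rank is $\dim V$.

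The stabilizer of $z^0$ in $W$ is a product of groups of permutations and of signed permutations, so it is generated by reflections. Each reflection is conjugate to some $s_k$. It acts trivially on the fibres over its fixed points, because $R_k(1)=1$. Now take $f\in V\otimes\cO$ with a prescribed value at $z^0$ and zero values on the rest of the orbit. Averaging $f$ shows that evaluation at $z^0$ maps $\cM$ onto $V$. Comparing dimensions, we get
\be\label{fib}
\cM/\mathfrak m\cM\cong V .
\ee

By Proposition 1, $\cM$ is a module over the localization $\cA'$ of $\cA$ obtained by extending the coefficients of $D$ to $\cO^W$. By Lemma 2, $\cA'$ is a regular domain of dimension at most $N$. Its image in $\End\cM$ contains $\cO^W$ and is finite over it, so the image has dimension $N$. Hence $\cA'$ acts faithfully and is finite over $\cO^W$. In particular it is semilocal.

A regular system of parameters of $\cO^W$ is a regular sequence on $\cM$. So $\cM$ has depth $N$ at each maximal ideal of $\cA'$. By the Auslander--Buchsbaum formula it is projective, and hence free over $\cA'$. Its rank is one, because the operators
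$$
\kappa_a=\frac{1-(z_a-c)h(\rho_a)}{1-(z_a^{-1}-c)h(\rho_a)}
$$
have simple joint spectrum for generic $z$.

By (\ref{fib}), $V$ is the regular representation of $\cA'/\mathfrak m\cA'$, which is the algebra in the statement. Its image is thus maximal commutative in $\End V$. That image is contained in the commutative algebra $\cB_V$, so the two coincide. Finally, $\cA'/\mathfrak m\cA'$ is a complete intersection. Each of its local factors therefore has a one-dimensional socle, and these socles are the eigenspaces. \hfill$\Box$

\medskip
For free ends, \cite[Sect.~2]{Is} expands $J(x)$ of the homogeneous chain in commuting elements $j_1,\dots,j_{2N-3}\in H_N$, with $j_1=\sum_k\sigma_k$.

\medskip
\noindent{\bf Proposition 3.} {\it Consider the homogeneous chain.

(a) Let $t^k\ne1$ for $1\le k\le N$. Then $j_1,\dots,j_{2N-3}$ generate a maximal commutative subalgebra of $H_N$. It contains the center, and its dimension is the number of standard tableaux with $N$ boxes.

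(b) Let $V$ be a finite-dimensional irreducible module with a positive definite Hermitian form and with $y_1-1$ invertible. Suppose that $q$ is real and $\sigma_k,y_1$ are self-adjoint, or that $|q|=1$, $t\ne-1$ and $\sigma_k,y_1$ are unitary. Then the transfer matrix has simple spectrum on $V$.}

\smallskip
\noindent{\bf Proof.} (a) Put $y_1=2$; then $J$ is a scalar multiple of the generating function for free ends. We have $H_N=\bigoplus_\mu\End S^\mu$, and the seminormal form shows that each Specht module $S^\mu$ is skew. Its letters are $2t^i$, where $i$ runs over the contents of $\mu$. The contents fill an interval of at most $N$ integers containing $0$, and the order of $t$ exceeds $N$. So $\chi$ determines the contents, and hence $\mu$. By (E1) the subalgebra contains the coefficients of $\chi$, and therefore all central idempotents. It equals $\bigoplus_\mu\cB_{S^\mu}$, and Proposition 2 applies.

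(b) The $y_k$ are commuting normal operators, so $V$ is calibrated and hence skew. In the first case $J(x)$ is self-adjoint for real $x$. In the second case, for $|x|=1$ we have $\sigma_k(x)^*=-x^{-1}\sigma_k(x)$ and $K(x)^*=x^{-2}K(x)$, so $x^{-N}J(x)$ is self-adjoint. In both cases $\cB_V$ is diagonalizable. Its eigenspaces are one-dimensional by Proposition 2. \hfill$\Box$

\section{$T$--$Q$ equation in the affine Hecke algebra}

We return to the homogeneous chain, so $D=(\rho-2)^N$ and $c=1$. Let $\mathbb H=\hat H_N[\chi(1)^{-1}]$, and let $Z$ be its center. Since $\chi(y_1)=0$, the element $y_1-1$ is invertible in $\mathbb H$.

The polynomial representation $M=\mathbb H\otimes_{H_N}\C$, where $\sigma_k$ acts on $\C$ as $q$, is faithful. It is free of rank $N!$ over $Z$. Its fibres $M_\chi$ are the spherical principal series modules. Formula (\ref{hhom}) holds in each $M_\chi$, so it defines elements $h_k\in\mathbb H$. Let $\mathbb B$ be the algebra generated by $Z$ and the $h_k$.

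\medskip
\noindent{\bf Proposition 4.} {\it Let $q^2\ne1$.

(a) The element $\delta$ is invertible in $\mathbb B$, and the following identities hold in $\mathbb H$:
\begin{gather}
\det A^{(N)}(Y)=\delta\prod_{k=1}^N(Y-y_k),\label{main}\\
(Y-x)\,J^0(x)\,Q(tx,Y)\equiv(Y-x^{-1})\,J(x)\,Q(x,Y)\pmod{(x-1)^{2N+1}},\label{TQ2}\\
(1-x)^{2N}+\lambda^2J(x)=(x/t)^N\,Q(tx,t/x)/\chi(1/x).\label{JQ2}
\end{gather}

(b) The $h_k$ are algebraically independent, and $\mathbb B$ is the polynomial ring in the $h_k$ with $\delta$, $\det A^{(N)}(0)$ and $\det A^{(N)}(1)$ inverted. It is a maximal commutative subalgebra of $\mathbb H$.

(c) For every central character with $\chi(1)\ne0$, equation (\ref{main}) has exactly $N!$ solutions with $\delta\ne0$, counted with multiplicity. They form the spectrum on $M_\chi$, with the same multiplicities, and each has a one-dimensional eigenspace there. The spectrum on any finite-dimensional module with central character $\chi$ consists of such solutions.}

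\smallskip
\noindent{\bf Proof.} (a) By Lemma 1(b), $\delta$ is invertible on every $M_\chi$. So its determinant on $M$ is a unit of $Z$, and $\delta^{-1}\in Z[\delta]$ by the Cayley--Hamilton theorem. For generic $\chi$, the words of $M_\chi$ are the $N!$ orderings of the roots of $\chi$, and $M_\chi$ is skew. Proposition 1 and (\ref{TQ}) give the identities on these modules. They hold in $\mathbb H$ because $M$ is free over $Z$ and faithful.

(b) By (\ref{main}), the localized polynomial ring in the statement maps onto $\mathbb B$. It is a domain of dimension $N$. The image is finite over $Z$, so it also has dimension $N$, and the map is an isomorphism. Thus $\mathbb B$ is regular. As in Proposition 2, the Auslander--Buchsbaum formula shows that $M$ is projective over $\mathbb B$. Its rank is one, since a generic $M_\chi$ is cyclic by Proposition 2. The centralizer of $\mathbb B$ in $\mathbb H$ therefore embeds in ${\rm End}_{\mathbb B}M=\mathbb B$.

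(c) By (b), the fibre of $\mathbb B$ over $\chi$ is $\C[h_0,\dots,h_{N-1},\delta^{-1}]$ modulo (\ref{main}). It is a zero-dimensional complete intersection. The module $M_\chi$ is projective of rank one over it, and hence is its regular representation. This gives the statements about $M_\chi$. The last statement follows from (a). \hfill$\Box$

\medskip
For example, for $N=2$ equation (\ref{main}) is
$$
\big((Y-1)h_0-1\big)\big((Y-t)h_0-t\big)-(t-1)(Y-1)^2h_1=\delta\,(Y-y_1)(Y-y_2),
$$
where $\delta=h_0^2-(t-1)h_1$.

\medskip
\noindent{\bf Remark.} By (b), every element of $\mathbb H$ which commutes with the transfer matrix is a rational function of $h_0,\dots,h_{N-1}$. This covers the commuting elements produced by fusion. For free ends and $Y=y_1$, relation (\ref{TQ2}) reads $Q(tx)\equiv Q(x)J(x)/(K(x)J^0(x))$. The $T$--$Q$ equation of \cite[Sect.~5]{Is}, with its generating parameter equal to $q$, takes the same form modulo $(x-1)^{2N}$. The congruence does not depend on the rank, and its solution (\ref{Q}) is an explicit polynomial in $w$ and $Y$.

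\section{Conclusion}

One might hope that eigenspaces are one-dimensional in every irreducible module. This is false, because of a free-fermion degeneracy of the kind known at roots of unity \cite{GHNS}.

Take $q=i$, $N=7$ and scalar $y_1\ne0,1$. Let $U$ have a basis $a_1,\dots,a_6$ and the symplectic form with $\langle a_k,a_{k+1}\rangle=1$ and $\langle a_j,a_k\rangle=0$ for $|j-k|\ne1$. Put $e_k=\langle a_k,\cdot\rangle a_k$. The transvections $g_k=1+e_k$ satisfy the braid relations, and $(g_k-1)^2=0$ on both $U$ and $\Lambda^2U$. So $\sigma_k=ig_k$ defines an action of $H_7$ on both spaces. The $e_k$ generate $\mathfrak{sp}(U)=S^2U$, since $[a_ja_k,a_{k+1}^2]$ is a nonzero multiple of $a_ja_{k+1}$ for $j\le k$. Hence $\Lambda^2U=\C\oplus V$, with $V$ irreducible of dimension $14$.

Here $R_k(x)=1+\frac{1-x}{1+x}e_k$ is again a transvection. So the operators $\kappa_a/K(z_a)$ act on $\Lambda^2U$ through commuting elements of $Sp(U)$. They determine $J/K$, which is a polynomial in $x$ of degree at most $2N-2$. The matrix $\sum e_k$ has six distinct eigenvalues on $U$. So these elements have simple joint spectrum on $U$ for generic $z$. The symplectic form pairs their eigenlines, which gives three common fixed vectors in $\Lambda^2U$, and two in $V$. On these vectors $J=KJ^0$. By semicontinuity, this eigenspace has dimension at least two for the homogeneous chain as well.

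Thus the hypothesis of Proposition 2 cannot simply be dropped. For an irreducible module which is not skew, Proposition 4 still gives a finite set containing the spectrum, but we do not give a rule which selects it. We have not decided whether the eigenspaces of all such modules are one-dimensional when $q$ is not a root of unity. The case $q^2=1$ is not treated. All statements on simplicity concern the joint spectrum of the charges; the Hamiltonian (\ref{ham}) alone may be degenerate.

\end{document}
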